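\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The parabolic Lookup Conjecture]{The parabolic Lookup Conjecture and a cover criterion for rational smoothness of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boe and Graham made two conjectures on detecting rational smoothness of a Schubert variety from the degrees of a few vertices in its Bruhat graph. The first, the \emph{Lookup Conjecture}, was recently proved by Gaetz and Gao. We settle the second and stronger one, the \emph{parabolic Lookup Conjecture}, for finite Weyl groups: it holds if and only if the group has no factor of type $F_4$.

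In the absence of such a factor we prove more. Rational smoothness at a fixed point is decided by the degrees of that point and of the elements covering it. In every finite type, including $F_4$, rational smoothness of the whole variety is decided by the degrees of the identity and the simple reflections.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex reductive group with Borel subgroup $B$ and Weyl group $(W,S)$. The Schubert variety $X_w=\overline{BwB/B}$ has dimension $\ell(w)$, and its torus fixed points are indexed by the Bruhat interval $[e,w]$. The \emph{Bruhat graph} $\Gamma_w$ has vertex set $[e,w]$, and two vertices are adjacent when they differ by a reflection. Write $d_w(x)$ for the degree of $x$, and call
\[
q_w(x)=d_w(x)-\ell(w)
\]
the \emph{defect} of $x$. Defects are nonnegative \cite{Dy2}, and they govern rational smoothness in the following way.

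\begin{theorem}[\cite{Ca} and {\cite[Corollary 1.3]{GG}}]\label{thm:known}
For $x\le w$, the following statements are equivalent:
\begin{enumerate}
\item $X_w$ is rationally smooth at $x$.
\item $q_w(y)=0$ for all $y\in[x,w]$.
\item $q_w(x)=0$, and $q_w(y)=0$ for all neighbors $y>x$ of $x$ in $\Gamma_w$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is the Carrell--Peterson criterion. Their equivalence with (3) is the Lookup Conjecture of Boe and Graham \cite[Conjecture 1.1]{BG}, proved by Gaetz and Gao in November 2026.

Boe and Graham also proposed a stronger statement for partial flag varieties. For $J\subseteq S$, let $M_J$ be the set of maximal representatives of the cosets $uW_J$. We use the formulation recorded in \cite[Section 1.2]{GG}.

\begin{conjecture}[{\cite[Conjecture 1.2]{BG}}]\label{conj:parabolic}
Let $x\le w$ be elements of $M_J$. If some element of $[x,w]$ has positive defect, then either $x$ has positive defect, or some neighbor $y>x$ of $x$ with $y\in M_J$ has positive defect.
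\end{conjecture}

This holds whenever $q_w(x)=0$ already implies rational smoothness at $x$, as in type $A$ \cite{De}. Gaetz and Gao proved it for affine Grassmannians of type $A$ by showing that the degree is monotone there. They also classified the finite quotients with monotone degree \cite[Theorems 1.5 and 1.7]{GG}, and most quotients are not among them.

Our starting point is the method of Cho, Huh, and Park \cite{CHP}. For each edge of a type $A$ Bruhat graph, they construct an injection between the edge sets of its two endpoints. This reduces regularity to a comparison of two vertices, and they locate any failure of surjectivity in a small pattern. Their injection moves an edge only inside the rank-two subsystem that it spans with the given edge.

In other types the injection can break down in such a subsystem, which we then call a \emph{double plane}. We find all double planes of lower intervals in types $A_3$ and $B_3$. We then show that a double plane can be traded for one containing a lower edge, apart from two configurations in type $B_3$. This gives our first result, where $x\lessdot y$ means that $y$ covers $x$.

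\begin{thmx}[Theorem~\ref{thm:cover}]\label{thmA}
Suppose that $W$ has no factor of type $F_4$. Then $X_w$ is rationally smooth at $x$ if and only if $q_w(x)=0$ and $q_w(y)=0$ for all $y$ with $x\lessdot y\le w$.
\end{thmx}

The two exceptional configurations do not occur at the identity. Hence at most $|S|+1$ vertices decide global rational smoothness in every finite type.

\begin{thmx}[Theorem~\ref{thm:cover}]\label{thmB}
For any finite Weyl group, $X_w$ is rationally smooth if and only if the identity and every simple reflection $s\le w$ have degree $\ell(w)$ in $\Gamma_w$.
\end{thmx}

Theorem~\ref{thmA} implies Conjecture~\ref{conj:parabolic} for all $J$ at once. The restriction on $F_4$ cannot be removed.

\begin{thmx}[Theorems~\ref{thm:parabolic} and~\ref{thm:F4}]\label{thmC}
For a finite Weyl group $W$, Conjecture~\ref{conj:parabolic} holds for all $J\subseteq S$ if and only if $W$ has no factor of type $F_4$.
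\end{thmx}

We use Theorem~\ref{thm:known} and do not reprove it. From \cite{GG} we also take the comparison of degrees plane by plane, the purity of slices, and the use of linear forms to compare two components. The new ingredients are the descent to covers and the counterexample. All computations below can be checked by hand.

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:rank3} studies double planes in rank three. In Section~\ref{sec:regular} we prove the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic terminology and properties}
We refer to \cite{BB} for the Bruhat order. Let $\Phi$ be the root system of $W$, and let $s_\beta$ be the reflection in $\beta$. We \emph{label} the edge $\{x,s_\beta x\}$ by the positive root $\beta$. A positive root $\beta$ is \emph{ascending} at $x$ if $x^{-1}\beta>0$, or equivalently if $s_\beta x>x$. A root that is a positive combination of ascending roots is ascending.

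For a lower order ideal $I$ and $x\in I$, let $N_I(x)$ be the set of neighbors of $x$ in $I$, and put $d_I(x)=|N_I(x)|$. When $I=[e,w]$ we write $N_w(x)$.

Defects add over the irreducible factors of $W$, and they vanish in rank at most two. We may therefore assume that $W$ is irreducible of rank at least three. In particular, $\Phi$ has no subsystem of type $G_2$.

The injection of Cho, Huh, and Park gives the following, after multiplication by the longest element $w_0$.

\begin{theorem}[{\cite[Section 3.2]{CHP}}]\label{thm:CHP}
If $W$ has type $A$ and $x\le y\le w$, then $d_w(x)\ge d_w(y)$.
\end{theorem}

\subsection{Reflection subgroups and planes}
For a subspace $U$ spanned by roots, let $W_U$ be the Weyl group of $\Phi\cap U$. Let $\ell_U(u)$ be the number of positive roots in $U$ that are not ascending at $u$. By \cite{Dy1}, each coset $W_Ux$ has a unique element $x_0$ with $\ell_U(x_0)=0$. Moreover, $h\mapsto hx_0$ identifies the Bruhat graph of $W_U$ with that of the coset, preserving labels and directions. The \emph{slice} $\{h\in W_U\mid hx_0\in I\}$ is thus a lower ideal of $W_U$.

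A \emph{plane} is such a subspace $P$ of dimension two. It has type $A_1\times A_1$, $A_2$, or $B_2$, and we call it \emph{irreducible} in the last two cases. We call $\ell_P(u)$ the \emph{level} of $u$. Two elements of $W_Px$ are adjacent exactly when their levels differ by an odd number.

The set $I\cap W_Px$ has one or two elements of maximal level $k$, which we call its \emph{tops}. If there is one top, every element of this set has $k$ neighbors in it. If there are two, an element has $k$ neighbors when its level has the parity of $k$, and $k+1$ neighbors otherwise.

The roots of $P$ that are ascending at $x$ are consecutive in angular order. We call the extreme ones the \emph{ends} of $P$, and the others \emph{inner}. Reflection in an end raises the level of $x$ by one, and reflection in an inner root raises it by three. The planes through $\beta$ partition the other positive roots, so for ascending $\beta$ we have
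\begin{equation}\label{eq:length}
\ell(s_\beta x)-\ell(x)=1+2\,\bigl|\{P\mid \beta\text{ is inner in }P\}\bigr|.
\end{equation}
If $\beta$ is inner in $P$ and $\alpha$ is an end of $P$, then $x<s_\alpha x<s_\beta x$.

\begin{definition}
A plane $P$ is \emph{double} for $I$ at $x$ if $I\cap W_Px$ has two tops and their level is $\ell_P(x)+2$. A root is \emph{marked} if it is an end of a double plane.
\end{definition}

A double plane has type $A_2$ with $\ell_P(x)=0$, or type $B_2$ with $\ell_P(x)\le1$. Its two ends are its only roots $\beta$ with $x<s_\beta x\in I$.

\subsection{Vertices of defect zero}
Suppose that $q_w(x)=0$ and $y=s_\beta x\le w$. By \cite[Proposition 3.3]{GG}, for every plane $P\ni\beta$ the number of neighbors of $y$ in $[e,w]\cap W_Px$ exceeds that of $x$ by $0$ or $1$, and these excesses sum to $q_w(y)$. Together with the description of tops above, this gives the following.

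\begin{proposition}\label{prop:planes}
Suppose that $q_w(x)=0$ and $x<s_\beta x\le w$. Then $q_w(s_\beta x)$ is the number of planes through $\beta$ that are double for $[e,w]$ at $x$. If $q_w(s_\beta x)=0$, then $[e,w]\cap W_Px$ has one top for every plane $P\ni\beta$.
\end{proposition}

\begin{definition}
The \emph{components} of $I$ at $x$ are the maximal elements of $I$ above $x$. Two components are \emph{adjacent} if they cover a common element $v\ge x$. The ideal $I$ is \emph{pure} at $x$ if every component has length $d_I(x)$ and the adjacency graph on the components is connected.
\end{definition}

If $I$ is pure at $x$ and $w'$ is a component, then $d_{w'}(x)\ge\ell(w')=d_I(x)$. Hence
\begin{equation}\label{eq:same}
q_{w'}(x)=0\quad\text{and}\quad N_{w'}(x)=N_I(x).
\end{equation}

\begin{proposition}[{\cite[Proposition 4.1]{GG}}]\label{prop:pure}
If $q_w(x)=0$ and $U$ is spanned by roots, then the slice of $[e,w]$ on $W_Ux$ is pure at $xx_0^{-1}$.
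\end{proposition}

Finally, we need the nil-Hecke coefficients of Kostant and Kumar.

\begin{proposition}[{\cite{Dy2}, \cite[Section 3.1]{GG}}]\label{prop:nil}
There are rational functions $E_{u,w}$ in the roots with the following properties.
\begin{enumerate}
\item If $u\not\le w$, then $E_{u,w}=0$.
\item If $u\le w$, then $E_{u,w}$ is a nonzero homogeneous polynomial of degree $q_w(u)$ divided by the product of the labels of the edges of $\Gamma_w$ at $u$.
\item For every root $\alpha$, the sum $E_{u,w}+E_{s_\alpha u,w}$ has no pole along $\alpha=0$.
\end{enumerate}
\end{proposition}

\section{Properties of double planes in rank three}\label{sec:rank3}

\subsection{Double planes of lower intervals}
In type $B_3$ we take the simple roots $e_1-e_2$, $e_2-e_3$, $e_3$. Put $\bar a=7-a$ and $e_{\bar a}=-e_a$, and write $u=u_1u_2u_3$ when $u(e_i)=e_{u_i}$. The simple reflections are $s_1=213$, $s_2=132$, $s_3=124$, and
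\[
\ell(u)=|\{i<j\mid u_i>u_j\}|+|\{i\le j\mid u_i+u_j>7\}|.
\]
Let $u[i]$ be the increasing rearrangement of $u_1,\dots,u_i$. It records the vector $u\omega_i$, where $\omega_i=e_1+\dots+e_i$. By \cite{Pr}, we have $u\le w$ if and only if $u[i]\le w[i]$ entrywise for $i=1,2,3$.

\begin{lemma}\label{lem:B3}
In type $B_3$, suppose that a plane $P$ is double for $[e,w]$ at $x$. Then one of the following holds:
\begin{enumerate}
\item $w=645$ and $x\in\{123,213,124,214\}$;
\item $w=563$, and either $x\in\{124,142\}$ and $P=\langle e_1,e_2\rangle$, or $x\in\{135,153\}$ and $P=\langle e_1,e_3\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case i)} Let $P$ have type $A_2$, or type $B_2$ with $\ell_P(x)=1$. Let $u$ be the maximal element of $W_Px$. The two tops are $r_1u$ and $r_2u$, where $r_1,r_2$ are the simple reflections of $W_P$, and $u\not\le w$.

If $u[i]\not\le w[i]$, then neither $r_1$ nor $r_2$ fixes $u\omega_i$. This vector is antidominant for $P$, so it is orthogonal to no root of $P$. Its coordinates lie in $\{0,\pm1\}$. Hence $P$ has type $A_2$, $i=2$, and $-u\omega_2$ is the highest root of $P$. In particular, $u[1]\le w[1]$ and $u[3]\le w[3]$.

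For the four planes of type $A_2$, the values of $(r_1u)[2]$, $(r_2u)[2]$, and $u[2]$ are
\[
(26,35;36),\qquad(26,45;46),\qquad(36,45;56),\qquad(35,46;56).
\]
Since $w[2]$ lies above the first two entries but not above the third, we get $u[2]=56$ and $w[2]=46$. Thus $x[2]=12$. Finally, $w_1\ge u_1\ge5$ and $w[3]\ge u[3]\ge356$ force $w=645$.

\textbf{Case ii)} Let $P=\langle e_a,e_b\rangle$ with $a<b\le3$ and $\ell_P(x)=0$. Then $x$ has entries $a,b$ in this order, and a third entry $c$. A lower interval meets a left or right coset of a standard parabolic subgroup in a set with at most one maximal element \cite{BFL}. Therefore $a\ne2$ and $x_1\ne c$, so $x=1bc$ or $x=1cb$.

Let $p,p',u,u'$ be obtained from $x$ by replacing $(1,b)$ with $(b,6)$, $(\bar b,1)$, $(\bar b,6)$, $(6,b)$, respectively. Then $p,p'\le w$ and $u,u'\not\le w$. In particular, $w_1\ge\bar b$ and $6$ is an entry of $w$.

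We claim that $w_2=6$. If $x=1bc$, then $p[2]\le w[2]$ gives $w_3\ne6$. Also $u'[i]=p[i]$ for $i=2,3$, which gives $w_1\ne6$.

Now let $x=1cb$. If $w_3=6$, then $p'\le w$ implies $u\le w$, which is false. If $w_1=6$, then $u'\not\le w$ gives $w_2<c$, and $p'[2]\le w[2]$ gives $\bar b\le w_2$. So $\bar b=w_2=4$ and $c=5$. Then $p[3]\le w[3]$ forces $w=645\ge456=u$, which is false. This proves the claim.

It follows that $u[i]\le w[i]$ for $i=1,2$. Comparing $p[3]$ and $u[3]$ with $w[3]$, we obtain
\[
\{b,c\}\le\{w_1,w_3\}\quad\text{and}\quad\{\bar b,c\}\not\le\{w_1,w_3\}.
\]
These sets lie in the chain $23<24<35<45$, and $w_1\ge4$. Hence $w=462$ or $w=563$. If $w=462$, then $b=3$ and $c=2$, contrary to the second relation. So $w=563$ and $\{\bar b,c\}=45$, that is, $(b,c)=(2,4)$ or $(3,5)$.
\end{proof}

\begin{example}\label{ex:645}
We have $[e,645]=\{u\mid u\omega_2\ne-e_1-e_2\}$. If $x[2]=12$, then both planes of type $A_2$ through $e_1+e_2$ are double at $x$, so the four roots $e_1\pm e_3$ and $e_2\pm e_3$ are marked. Here $q_{645}(e)=0$ and $q_{645}(s_2)=1$. Thus Theorem~\ref{thm:CHP} fails in type $B_3$, and the simple reflections cannot be omitted from Theorem~\ref{thmB}.

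Similarly, $264,514\le563$ and $564,624\not\le563$. So $\langle e_1,e_2\rangle$ is double for $[e,563]$ at $124$.
\end{example}

\subsection{Moving a marked root down}
The next proposition is the main step of the paper.

\begin{proposition}\label{prop:descent}
Let $W$ have type $A_3$ or $B_3$, and let $I$ be a lower ideal that is pure at $x$. Suppose that a marked root $\beta$ is inner in a plane $P$. Then one of the ends of $P$ is marked, unless $W$ has type $B_3$ and
\begin{equation}\label{eq:exception}
x\in\{124,132\}\quad\text{and}\quad s_\beta x=154.
\end{equation}
\end{proposition}

\begin{proof}
Put $z=s_\beta x$, and let $\Pi$ be a double plane with end $\beta$. Assume that \eqref{eq:exception} does not hold.

Suppose first that a component $w'$ has a double plane at $x$. By \eqref{eq:same}, each such plane is also double for $I$. By Theorem~\ref{thm:CHP} and Proposition~\ref{prop:planes}, $W$ has type $B_3$. Lemma~\ref{lem:B3} then leaves two cases.

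\textbf{Case i)} Let $w'=645$ and $x[2]=12$. The roots $e_1\pm e_3$ and $e_2\pm e_3$ are marked by Example~\ref{ex:645}. A plane of type $A_2$ contains two of them, and $e_i-e_3$ is an end of $\langle e_i,e_3\rangle$. So we are done unless $P=\langle e_1,e_2\rangle$.

In that case $\beta=e_1$, because $s_{e_1+e_2}x\notin I$. But $e_1$ is also inner in $\langle e_1,e_3\rangle$, the only other irreducible plane containing it. So it is not marked, a contradiction.

\textbf{Case ii)} Let $w'=563$. Apart from \eqref{eq:exception}, the following are all the neighbors $z>x$ in $[e,563]$ that do not cover $x$.
\[
\begin{array}{ccc}
\toprule
x&z&\beta\\
\midrule
124&421&(e_1-e_2)+(e_2+e_3)\\
124&326&(e_1-e_2)+(e_2-e_3)\\
142&362&(e_1-e_2)+(e_2-e_3)\\
135&531&(e_1-e_3)+(e_2+e_3)\\
\bottomrule
\end{array}
\]
In each row $\ell(z)=\ell(x)+3$ and both summands are ascending. By \eqref{eq:length}, they are the ends of $P$. The first summand is an end of the double plane in Lemma~\ref{lem:B3}(2), so it is marked.

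\textbf{Case iii)} Let no component have a double plane at $x$. By Proposition~\ref{prop:planes} and Theorem~\ref{thm:known}, every component $w'$ satisfies $q_{w'}(u)=0$ for all $u\in[x,w']$. We suppose that neither end of $P$ is marked, and derive a contradiction in four steps.

\emph{Step 1: choosing two components.} Let $Q$ be a plane containing a root $\alpha$ with $x<s_\alpha x\in I$. For each component $w'$, the set $[e,w']\cap W_Qx$ has one top. By \eqref{eq:same}, its level is the number of neighbors of $x$ in $I\cap W_Qx$. If two components have different tops, then \eqref{eq:same} shows that neither top is a neighbor of $x$, and that $I$ has no element of higher level in $W_Qx$. Thus
\begin{equation}\label{eq:tops}
\text{if two components have different tops in $W_Qx$, then $Q$ is double for $I$.}
\end{equation}

Let $p_1,p_2$ be the tops of $I\cap W_\Pi x$. Each lies below some component, and each component lies above exactly one of them. By purity, there are components $w^1\ge p_1$ and $w^2\ge p_2$ that cover a common element $v\ge x$. Write $N_i=N_{w^i}$. Then
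\[
p_1\in N_1(z)\setminus N_2(z).
\]
Let $y,y'$ and $c,c'$ be the elements of $W_Px$ of levels $\ell_P(x)+1$ and $\ell_P(x)+2$, respectively. All of them lie in $[x,z]$. Since the ends of $P$ are not marked, \eqref{eq:tops} shows that $N_1(u)=N_2(u)$ for $u=x,y,y'$.

\emph{Step 2: comparing linear forms.} This step adapts \cite[Section 3.3]{GG}. For $u\in[x,z]$, put
\[
F_i(u)=E_{u,v}/E_{u,w^i}\qquad\text{and}\qquad R(u)=E_{u,w^2}/E_{u,w^1}.
\]
We apply Proposition~\ref{prop:nil}, noting that each $E_{u,w^i}$ has constant numerator. The function $F_i(u)$ is a linear form, and it is nonzero exactly when $u\le v$. Comparing residues along $\alpha=0$ gives $F_i(u)\equiv F_i(s_\alpha u)\pmod\alpha$ on every edge of $[x,z]$.

The ratio $R(u)$ is constant exactly when $N_1(u)=N_2(u)$. By the same comparison of residues, $R(x)$, $R(y)$, and $R(y')$ all equal one constant $\lambda$. Hence
\[
F=F_1-\lambda F_2=(R-\lambda)F_2
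\]
vanishes at $x,y,y'$.

A linear form divisible by two distinct positive roots is zero. So $F$ vanishes at $c$ and $c'$, and then at $z$. Consequently $N_1(u)=N_2(u)$ for each $u\in\{c,c',z\}$ with $u\le v$. As $N_1(z)\ne N_2(z)$, we conclude that
\begin{equation}\label{eq:lost}
z\not\le v.
\end{equation}
If $F_1$ vanished at both $c$ and $c'$, it would vanish at $y,y'$, and then at $x$. This is impossible because $x\le v$. We may therefore assume that $c\le v$, so that $N_1(c)=N_2(c)$.

\emph{Step 3: a second double plane.} Let $Q$ be spanned by the labels of $\{c,z\}$ and $\{z,p_1\}$. The first label lies in $P$ and differs from $\beta$, so $Q\ne\Pi$. By Proposition~\ref{prop:planes}, each set $[e,w^i]\cap W_Qc$ has one top. So $c$ and $z$ have equally many neighbors in it.

Since $N_1(c)=N_2(c)$, the sets $N_1(z)$ and $N_2(z)$ have equally many elements in $W_Qc$. Hence this coset contains an element $p'\in N_2(z)\setminus N_1(z)$. The label of $\{z,p'\}$ does not lie in $\Pi$. Together with $\beta$, it spans a plane $\Pi'\ne\Pi$ in which $w^1$ and $w^2$ have different tops. By \eqref{eq:tops}, $\Pi'$ is double with end $\beta$.

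Thus $\beta$ lies in three irreducible planes $P,\Pi,\Pi'$. A root of $A_3$ or a short root of $B_3$ lies in only two. So $W$ has type $B_3$ and $\beta$ is long. Of the three planes, two have type $A_2$ and one has type $B_2$.

\emph{Step 4: the remaining positions.} Suppose that $P$ has type $B_2$. Then $\beta=\eta+\eta'$ for orthogonal short ascending roots $\eta,\eta'$. Let $\pm\zeta$ be the remaining short roots, with $\zeta>0$. The other ends of $\Pi$ and $\Pi'$ belong to $\{\pm\zeta-\eta,\ \pm\zeta-\eta'\}$. Adding $\eta$ or $\eta'$ shows that they must be $\zeta-\eta$ and $\zeta-\eta'$.

It follows that $\zeta=e_1$ and $\beta=e_2+e_3$, and that every positive root except possibly $e_2-e_3$ is ascending. So $x=123$ or $x=132$, and the latter is \eqref{eq:exception}.

Suppose instead that $P$ has type $A_2$. Its two ends, together with the second end of the other plane of type $A_2$, form a simple system for the long roots. All three are ascending, so $x\in\{123,124\}$ and $\beta=e_1\pm e_3$. If $x=123$, then $\beta=e_1-e_3$, because $\beta$ is an end of $\langle e_1,e_3\rangle$.

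Now let $x=123$, in either situation. One of $\Pi,\Pi'$ has ends $e_1-e_3$ and $e_2+e_3$, and its tops are $541$ and $365$. The other contains $e_1+e_3$ as an inner root, so $426\notin I$. Every element greater than $541$ lies above $426$. Hence one of $w^1,w^2$ equals $541$, and the other, also of length $6$, equals $365$.

A common lower bound $u$ of these satisfies $u_1\le3$ and $u[3]\le145$. So $u\le351$ or $u\le154$, and $\ell(u)\le4$. This contradicts $\ell(v)=5$.

Finally, let $x=124$, so that $z\in\{421,326\}$. The two double planes show that $624,564\notin I$, whence $d_I(x)\le7$. The double plane of type $A_2$ has $465$ or $546$ as a top. Thus the components have length $7$.

The elements of length $7$ are $465$, $546$, $563$, $635$, and $642$. The last two lie above $624$, and $563$ has a double plane at $x$ by Example~\ref{ex:645}. So $\{w^1,w^2\}=\{465,546\}$. Then $v_1\le4$ and $v[2]\le45$, so $v\le456$, and $v=456$ by length. But $456$ lies above both $421$ and $326$, contrary to \eqref{eq:lost}. This completes the proof.
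\end{proof}

\section{Regularity of the graphs $\Gamma_w$}\label{sec:regular}

\subsection{The cover criterion}
We now return to arbitrary rank.

\begin{theorem}\label{thm:cover}
Let $x\le w$, and suppose that $x=e$ or that $W$ has no factor of type $F_4$. If $q_w(x)=0$ and $q_w(y)=0$ whenever $x\lessdot y\le w$, then $X_w$ is rationally smooth at $x$.
\end{theorem}

\begin{proof}
We may assume that $W$ is irreducible of rank at least three. By Proposition~\ref{prop:planes} and Theorem~\ref{thm:known}, it suffices to show that no root is marked for $[e,w]$ at $x$. Suppose that marked roots exist.

If $\beta$ is an end of a double plane $\Pi$, then $q_w(s_\beta x)>0$, so $s_\beta x$ does not cover $x$. By \eqref{eq:length}, $\beta$ is inner in some plane $P$. The roots in $U=\Pi+P$ form an irreducible system of rank three. Its Weyl group has type $A_3$ or $B_3$, where we identify the Coxeter systems $B_3$ and $C_3$.

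The slice on $W_Ux$ is pure by Proposition~\ref{prop:pure}, and passing to it preserves levels, ends, and double planes in $U$. Proposition~\ref{prop:descent} therefore gives a marked end $\alpha$ of $P$, unless the slice is in position \eqref{eq:exception}. Such an end satisfies $s_\alpha x<s_\beta x$.

\textbf{Case i)} Let $W$ be simply laced, or let $x=e$. Then \eqref{eq:exception} cannot occur. Choosing a marked root $\beta$ with $\ell(s_\beta x)$ minimal gives a contradiction.

It remains to treat type $B_n$, since type $C_n$ has the same Bruhat graphs. A long root is uniquely a sum $\eta+\eta'$ of two short roots. Call it \emph{good} if $\eta$ and $\eta'$ are not both ascending. An ascending long root is good exactly when it is an end of the unique plane of type $B_2$ containing it.

\textbf{Case ii)} Let some long root be marked. A long end of a double plane of type $B_2$ is good. The ends of a double plane of type $A_2$ have the form $\eta+\eta'$ and $\eta''-\eta'$, so at least one of them is good. We can therefore choose a good marked root $\beta=\eta+\eta'$ with $\ell(s_\beta x)$ minimal.

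The plane $P$ then has type $A_2$, with ends $\eta-\zeta$ and $\zeta+\eta'$ for some short root $\zeta$. Both ends are good. Indeed, if $\eta$ and $-\zeta$ were ascending, then so would be $\eta'=(\zeta+\eta')-\zeta$. If $\zeta$ and $\eta'$ were ascending, then so would be $\eta=(\eta-\zeta)+\zeta$.

In position \eqref{eq:exception}, the only plane in which $\beta$ is inner is $\langle e_2,e_3\rangle$, which has type $B_2$. So the exception does not occur. We obtain a good marked root $\alpha$ with $s_\alpha x<s_\beta x$, contrary to minimality.

\textbf{Case iii)} Let all marked roots be short, and choose one, $\beta$, with $\ell(s_\beta x)$ minimal. By minimality, the slice is in position \eqref{eq:exception}. In the coordinates of the slice, the label of $\{132,154\}$ is the long root $e_2+e_3$. So $x$ corresponds to $124$, $\beta=e_2$, and $\Pi=\langle e_1,e_2\rangle$. The other end of $\Pi$ is then the long root $e_1-e_2$, which is marked. This is a contradiction.
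\end{proof}

The converse implications follow from Theorem~\ref{thm:known}, which also shows that rational smoothness at $e$ implies rational smoothness everywhere. This proves Theorems~\ref{thmA} and~\ref{thmB}.

\subsection{Parabolic quotients}
The cover criterion passes to every quotient, and it yields more than Conjecture~\ref{conj:parabolic} asks for.

\begin{theorem}\label{thm:parabolic}
Suppose that $W$ has no factor of type $F_4$, and let $x\le w$ be elements of $M_J$. If $q_w(x)=0$ and some element of $[x,w]$ has positive defect, then $q_w(y)>0$ for some $y\in M_J$ with $x\lessdot y\le w$.
\end{theorem}

\begin{proof}
The interval $[e,w]$ is stable under right multiplication by $W_J$, so $q_w$ is constant on each coset $uW_J$. Let $w_J$ be the longest element of $W_J$, and let $x'=xw_J$ be the minimal element of $xW_J$. Then $q_w(x')=0$, and $[x',w]$ contains an element of positive defect. By Theorem~\ref{thm:cover}, there is a cover $y'=s_\beta x'\le w$ of $x'$ with $q_w(y')>0$. In particular, $y'\notin xW_J$.

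If $y's<y'$ for some $s\in J$, then the lifting property gives $x'\le y's$. By length $x'=y's$, which is impossible. Hence $y'$ is minimal in its coset. The element $y=y'w_J=s_\beta x$ lies in $M_J$, has length $\ell(x)+1$, and satisfies $y\le w$ and $q_w(y)>0$.
\end{proof}

\subsection{A counterexample in type $F_4$}
The roots of $F_4$ are $\pm e_i$, $\pm e_i\pm e_j$, and $\frac12(\pm1,\pm1,\pm1,\pm1)$. We take the simple roots
\[
\alpha_1=e_2-e_3,\quad\alpha_2=e_3-e_4,\quad\alpha_3=e_4,\quad\alpha_4=\tfrac12(1,-1,-1,-1),
\]
with reflections $s_1,\dots,s_4$. There are $24$ positive roots, $w_0=-1$, and the first and last fundamental weights are $\omega_1=e_1+e_2$ and $\omega_4=e_1$.

\begin{theorem}\label{thm:F4}
In type $F_4$, Conjecture~\ref{conj:parabolic} fails for $J=\{s_2,s_3\}$, $w=w_0s_1s_4$, and
\[
x\colon\ e_1\mapsto e_3,\quad e_2\mapsto e_4,\quad e_3\mapsto-e_1,\quad e_4\mapsto-e_2.
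\]
\end{theorem}

\begin{proof}
We have $\ell(w)=22$ and $w\in M_J$. Also $x\in M_J$, since $x\alpha_2=e_2-e_1$ and $x\alpha_3=-e_2$ are negative. For $u\in W$, put
\[
a(u)=\omega_1+u\omega_1\qquad\text{and}\qquad b(u)=\omega_4+u\omega_4.
\]
The relation $u\le w$ is equivalent to $s_1s_4\le w_0u$. This says that $w_0u$ fixes neither $\omega_1$ nor $\omega_4$, that is, $a(u)\ne0$ and $b(u)\ne0$.

For $u\le w$, it follows that $s_\beta u\not\le w$ exactly when $\beta$ is parallel to $a(u)$ or $b(u)$. Hence
\[
q_w(u)=2-|\{\beta>0\mid\beta\text{ is parallel to }a(u)\text{ or to }b(u)\}|.
\]
Since $a(x)=(1,1,1,1)$ and $b(x)=(1,0,1,0)$, we get $x\le w$ and $q_w(x)=0$.

The vector $(11,5,3,1)$ is strictly dominant, and $x$ sends it to $(-3,-1,11,5)$. The ascending roots at $x$ are the twelve roots pairing positively with both vectors. Two of them, $\frac12(1,1,1,1)$ and $e_1+e_3$, lead out of $[e,w]$. The other ten give the following neighbors $y=s_\beta x$.
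\[
\begin{array}{cccc}
\toprule
\beta&a(y)&b(y)&q_w(y)\\
\midrule
e_3&(1,1,-1,1)&(1,0,-1,0)&0\\
e_4&(1,1,1,-1)&(1,0,1,0)&0\\
e_3+e_4&(1,1,-1,-1)&(1,0,0,-1)&0\\
e_3-e_4&(1,1,1,1)&(1,0,0,1)&0\\
e_2+e_3&(1,0,0,1)&(1,-1,0,0)&0\\
e_1+e_4&(0,1,1,0)&(1,0,1,0)&0\\
\frac12(1,-1,1,1)&(0,2,0,0)&\frac12(1,1,1,-1)&0\\[2pt]
\frac12(1,1,1,-1)&(1,1,1,1)&\frac12(1,-1,1,1)&0\\[2pt]
e_2+e_4&(1,0,1,0)&(1,0,1,0)&1\\
\frac12(1,-1,1,-1)&(1,1,1,1)&\frac12(1,1,1,1)&1\\
\bottomrule
\end{array}
\]
Thus $[x,w]$ contains elements of positive defect, and exactly two of them are neighbors of $x$. For $\beta=e_2+e_4$, we have $y\alpha_3=s_\beta(-e_2)=\alpha_3$, so $ys_3>y$. For $\beta=\frac12(1,-1,1,-1)$, we have $y\alpha_2=s_\beta(e_2-e_1)=\alpha_2$, so $ys_2>y$. Neither neighbor belongs to $M_J$.
\end{proof}

The same example works in any Weyl group with a factor of type $F_4$, which completes the proof of Theorem~\ref{thmC}. By the proof of Theorem~\ref{thm:parabolic}, the criterion of Theorem~\ref{thmA} fails at the minimal element of $xW_J$. Its hypothesis on $W$ is therefore necessary as well.

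Our rank-three analysis covers only finite groups, and it leaves the following question.

\begin{problem}
Does the criterion of Theorem~\ref{thmA} hold in every affine Weyl group other than $\widetilde F_4$?
\end{problem}

\end{document}
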